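# A short proof of Haas's theorem on the height of trees built by aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Build a random tree by gluing segments of lengths $a_1,a_2,\dots$ one at a time, each at a uniform point of the existing tree. For $(a_n)$ regularly varying with positive index, Haas found the limit law of the height of a typical point and proved that the height of the tree is almost surely asymptotic to $a_n\log n/\log\log n$. We give a short, self-contained proof of the whole theorem. The lower bound on the height, which was the hard part, follows by iterating one inequality for Bernoulli variables. The same argument gives a stretched-exponential bound on the lower tail and, for $a_n=n^\alpha$, the second-order term of the height.

## 1. Introduction

Let $a_1,a_2,\dots$ be positive numbers. The tree $T_1$ is a segment of length $a_1$, rooted at one end. Given the construction up to $T_n$, choose a point $X_n\in T_n$ according to the normalized length measure. Form $T_{n+1}$ by gluing one end (the *base*) of a segment of length $a_{n+1}$ at $X_n$. Write $\mathcal F_n=\sigma(X_1,\dots,X_{n-1})$ for the history up to $T_n$.

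Let $h$ denote the distance to the root, and put $D_n=h(X_n)$ and $D_0=0$. Thus $D_n$ is the height of a uniform point of $T_n$, and segment $i$ has its base at height $D_{i-1}$. The height of $T_n$ is
$$H_n=\max_{1\le i\le n}\,(D_{i-1}+a_i).$$

The sequence $(a_n)$ is *regularly varying with index $\alpha$* if $a_{\lfloor cn\rfloor}/a_n\to c^\alpha$ for every $c>0$. Put
$$\theta=\frac{\alpha+1}{\alpha},\qquad \ell_n=\frac{\log n}{\log\log n}.$$

**Theorem 1** (Haas [6, Theorem 1.2]). *Let $(a_n)$ be regularly varying with index $\alpha>0$.*

*(i) For every $\lambda\in\mathbb R$, we have $\mathbb E\,e^{\lambda D_n/a_n}\to e^{\phi(\lambda)}$, where*
$$\phi(\lambda)=\theta\int_0^1(e^{\lambda u}-1)\frac{1-u}{u}\,du=\theta\sum_{r\ge1}\frac{\lambda^r}{r\,(r+1)!}.$$
*In particular, $D_n/a_n$ converges in distribution, and with all positive moments, to the infinitely divisible law with moment generating function $e^{\phi}$.*

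*(ii) Almost surely, $H_n/(a_n\ell_n)\to1$.*

### Previous work

The model generalizes Aldous's line-breaking construction of the Brownian tree. Its boundedness was studied by Curien and Haas [4] and by Amini, Devroye, Griffiths and Olver [1].

The only proof of Theorem 1 that I know is the one in [6]. Most of it is devoted to the lower bound in (ii), which takes four steps (numbered as in the arXiv version):

1. a lower bound on the large deviations of a typical path (Lemma 2.3(ii));
2. the exact joint law of the paths to two uniform points (Lemma 3.1);
3. a second moment estimate for $n$ marked points (Lemma 4.1);
4. an iteration over several time scales, to make the error probability summable (end of Section 4.2).

There are related results for the graph height of recursive trees. Sénizergues [8] treats weighted recursive trees through the Laplace transform of the profile. Pain and Sénizergues [7] treat sub-polynomial total weight by a second moment method, and give a simpler first-order lower bound for those regimes in an appendix. Chen and Ma [3] prove stretched-exponential lower tails for uniform recursive trees. These results do not contain Theorem 1, where distances are measured with growing lengths.

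### What is new

All four steps above are replaced by Lemma 3 below. It is a non-asymptotic bound, valid for any sequence of lengths, and it is proved directly from the definition of the model. It uses no marked points, no correlation estimate and no information on the law of $D_n$. Its error term is already summable.

Part (i) and the upper bound in (ii) follow the same plan as in [6], starting from a product formula of Curien and Haas. We reprove the formula and shorten the estimates. Sections 2–4 contain the complete proof of Theorem 1. Beyond elementary probability, they use only Karamata's theorem and the continuity theorem for moment generating functions.

The method also gives two statements that appear to be new. They are not needed for Theorem 1.

**Theorem 2.** *(a) Under the hypothesis of Theorem 1, for every $x\in(0,1)$,*
$$\mathbb P(H_n<x\,a_n\ell_n)\le\exp\big(-n^{1-x+o(1)}\big).$$
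*(b) If $a_n=n^\alpha$ with $\alpha>0$, then almost surely*
$$H_n=\frac{n^\alpha\log n}{\log\log n+\log\log\log n+O(1)}.$$

The bounds obtained in [6] for the probability in (a) are negative powers of $n$.

## 2. Regular variation

Put
$$A_n=\sum_{i\le n}a_i,\qquad p_n=\frac{a_n}{A_n},\qquad S_n=\sum_{i\le n}p_ia_i,\qquad M_n=\max_{i\le n}a_i,$$
with $A_0=S_0=0$. Except in Lemmas 3 and 4, we assume that $(a_n)$ is regularly varying with index $\alpha>0$.

Karamata's theorem [2, Theorem 1.5.11 and §1.9] says that a positive regularly varying sequence $(v_n)$ of index $\rho>-1$ satisfies $\sum_{i\le n}v_i\sim nv_n/(\rho+1)$. Apply it to $(a_n)$, and then to $(p_na_n)$, which has index $\alpha-1$. This gives
$$p_n\sim\frac{\alpha+1}{n},\qquad S_n\sim\theta a_n. \tag{1}$$

The sequence $(S_n)$ increases, and it is unbounded because $S_{2n}/S_n\to2^\alpha>1$. Hence $e_n=o(S_n)$ implies $\max_{i\le n}|e_i|=o(S_n)$. Apply this to $e_n=\theta a_n-S_n$ and to $e_n=p_na_n$. Writing $u_i=S_i/S_n$, we get, uniformly in $1\le i\le n$,
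$$\frac{a_i}{a_n}=u_i+o(1),\qquad u_i-u_{i-1}=o(1). \tag{2}$$
Since $u_i$ increases with $i$, it follows that for each $c\in(0,1)$,
$$M_n\sim a_n,\qquad \min_{\lfloor cn\rfloor\le i\le n}a_i\sim c^\alpha a_n. \tag{3}$$

## 3. The lower bound in (ii)

We cut the last steps of the construction into $k$ blocks and try to gain height $b$ in each block.

**Lemma 3.** *Let $(a_i)$ be any positive sequence. Let $k,m\ge1$ be integers with $km\le n$, and let $b,w>0$. Suppose that $a_i\ge b+w$ whenever $n-km<i\le n$. Then*
$$\mathbb P(H_n<kb)\le\exp(-mq^{k-1}),\qquad\text{where } q=\frac{mw}{2A_n}.$$

*Proof.* Split $\{n-km+1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_k$ of size $m$. For $i\in I_j$, let $B_i$ be the indicator that the base of segment $i$ has height at least $(j-1)b$. Put $Z_j=\sum_{i\in I_j}B_i$, so that $Z_1=m$.

Each segment counted by $Z_j$ contains a piece of length $w$ lying at height at least $jb$. In particular, $H_n<kb$ forces $Z_k=0$. Also, for $i\in I_{j+1}$, the tree $T_{i-1}$ contains these $Z_j$ pieces and has total length at most $A_n$. Therefore
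$$\mathbb P(B_i=1\mid\mathcal F_{i-1})\ge wZ_j/A_n.$$
For $0\le t\le1$ we have $1-e^{-t}\ge t/2$, and so
$$\mathbb E\big[e^{-tB_i}\mid\mathcal F_{i-1}\big]\le1-\frac{twZ_j}{2A_n}\le e^{-tqZ_j/m}.$$
The right side is determined before block $I_{j+1}$ begins, and each $B_i$ is $\mathcal F_i$-measurable. Applying this bound to the $m$ indices of $I_{j+1}$, from last to first, gives
$$\mathbb E\,e^{-tZ_{j+1}}\le\mathbb E\,e^{-tqZ_j}\qquad(0\le t\le1).$$
Since $mw\le A_n$, we have $q\le1$, and we can iterate:
$$\mathbb P(Z_k=0)\le\mathbb E\,e^{-Z_k}\le\mathbb E\,e^{-qZ_{k-1}}\le\dots\le\mathbb E\,e^{-q^{k-1}Z_1}=e^{-mq^{k-1}}.\qquad\square$$

**Proof of the lower bound.** Fix $\beta,\gamma\in(0,1)$, and choose $c\in(0,1)$ with $c^\alpha>(1+\beta)/2$. Take
$$k=\lceil\gamma\ell_n\rceil,\qquad m=\Big\lfloor\frac{(1-c)n}{k}\Big\rfloor,\qquad b=\beta a_n,\qquad w=\frac{1-\beta}{2}\,a_n.$$
By (3), Lemma 3 applies for large $n$. By (1), $kq$ converges to a positive constant. Since $\ell_n\log\ell_n\sim\log n$,
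$$\log(mq^{k-1})=\log n-k\log k+O(k)=(1-\gamma+o(1))\log n.$$
Hence
$$\mathbb P(H_n<\beta\gamma\,a_n\ell_n)\le\exp\big(-n^{1-\gamma+o(1)}\big). \tag{4}$$
This is summable in $n$. By the Borel–Cantelli lemma, $\liminf H_n/(a_n\ell_n)\ge\beta\gamma$ almost surely. Now let $\beta,\gamma\uparrow1$ along a sequence. $\square$

## 4. The upper bound in (ii), and part (i)

Let
$$g(x)=\int_0^1(e^{xv}-1)\,dv=\sum_{r\ge1}\frac{x^r}{(r+1)!}.$$
The following formula is due to Curien and Haas [4], who derive it from a coupling. We use instead a one-step recursion, as is customary for profiles of recursive trees (compare [8]).

**Lemma 4.** *For any positive sequence $(a_i)$ and any $t\in\mathbb R$,*
$$\mathbb E\,e^{tD_n}=\prod_{i=1}^n\big(1+p_i\,g(ta_i)\big).$$

*Proof.* Let $f_n=\mathbb E\,e^{tD_n}$, so that $f_0=1$. Since $X_n$ is uniform, $A_nf_n=\mathbb E\int_{T_n}e^{th(x)}\,dx$. Segment $n$ contributes $e^{tD_{n-1}}a_n(1+g(ta_n))$ to the integral. Therefore
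$$A_nf_n=A_{n-1}f_{n-1}+a_n\big(1+g(ta_n)\big)f_{n-1},$$
that is, $f_n=(1+p_ng(ta_n))f_{n-1}$. $\square$

**Proof of the upper bound.** For $\lambda\ge0$ and $0\le u\le1$, the power series shows that $g(\lambda u)\le ue^\lambda$. By Lemma 4 and (1), there is a constant $C$ such that for all $n$ and all $\lambda\ge0$,
$$\log\mathbb E\,e^{\lambda D_n/M_n}\le\sum_{i\le n}p_i\,g(\lambda a_i/M_n)\le\frac{S_n}{M_n}\,e^\lambda\le Ce^\lambda.$$
Fix $\gamma>1$. Markov's inequality with $\lambda=\log\ell_n$ gives
$$\mathbb P(D_n>\gamma M_n\ell_n)\le\exp(C\ell_n-\gamma\ell_n\log\ell_n)=n^{-\gamma+o(1)}.$$
By Borel–Cantelli, almost surely $D_n\le\gamma M_n\ell_n$ for all large $n$. The sequence $M_n\ell_n$ is eventually increasing and tends to infinity. So, almost surely, for all large $n$,
$$H_n\le\max_{i<n}D_i+M_n\le(\gamma\ell_n+1)M_n.$$
Since $M_n\sim a_n$, letting $\gamma\downarrow1$ along a sequence gives $\limsup H_n/(a_n\ell_n)\le1$ almost surely. This completes the proof of (ii). $\square$

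**Proof of (i).** Fix $\lambda\in\mathbb R$. The function
$$G(u)=\frac{g(\lambda u)}{u}=\sum_{r\ge1}\frac{\lambda^ru^{r-1}}{(r+1)!}$$
is bounded and uniformly continuous on $[0,2]$. By Lemma 4, $\mathbb E\,e^{\lambda D_n/a_n}=\prod_{i\le n}(1+y_i)$, where
$$y_i=p_i\,g(\lambda a_i/a_n)=\frac{S_n}{a_n}\,(u_i-u_{i-1})\,G(a_i/a_n).$$
By (2), the partition $0=u_0<\dots<u_n=1$ has mesh tending to $0$, and $G(a_i/a_n)=G(u_i)+o(1)$ uniformly in $i$. Since $S_n/a_n\to\theta$, convergence of Riemann sums gives
$$\sum_{i\le n}y_i\longrightarrow\theta\int_0^1G(u)\,du=\phi(\lambda).$$
The same expression for $y_i$ shows that $\max_i|y_i|\to0$ and $\sum_i|y_i|=O(1)$. Hence $\sum_iy_i^2\to0$, and $\prod_i(1+y_i)\to e^{\phi(\lambda)}$.

Convergence of moment generating functions to a finite limit on $\mathbb R$ implies convergence in distribution to the law with that limiting transform [5]. It also makes every positive power of $D_n/a_n$ uniformly integrable, so the moments converge. $\square$

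Theorem 1 is now proved.

## 5. Proof of Theorem 2

**(a)** For any $\gamma\in(x,1)$, apply (4) with $\beta=x/\gamma$. The claim follows because $\gamma$ can be taken arbitrarily close to $x$.

**(b)** Let $a_n=n^\alpha$. Put $L=\log n$ and $\lambda=\log(L\log L)$. We must show that almost surely
$$H_n/a_n=L/\lambda+O(L/\lambda^2).$$
Throughout, $n$ is large.

*Lower bound.* Take
$$k=\Big\lfloor\frac{L}{\lambda+2}\Big\rfloor,\qquad m=\Big\lfloor\frac{n}{(\alpha+1)\lambda k}\Big\rfloor,\qquad b=\Big(1-\frac2\lambda\Big)a_n,\qquad w=\frac{a_n}{\lambda}.$$
For $n-km<i\le n$, Bernoulli's inequality gives
$$a_i/a_n\ge(i/n)^{\alpha+1}\ge1-(\alpha+1)km/n\ge1-1/\lambda,$$
so Lemma 3 applies. By (1), $q\sim1/(2\lambda^2k)\sim e^{-\lambda}/2$, and hence $q\ge e^{-\lambda-1}$. Thus
$$\log(mq^{k-1})\ge L-O(\lambda)-(\lambda+1)k\ge\frac{L}{\lambda+2}-O(\lambda)\ge\log(2L).$$
It follows that $\mathbb P(H_n<kb)\le n^{-2}$. Since $kb/a_n=L/\lambda-O(L/\lambda^2)$, Borel–Cantelli gives the lower bound.

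*Upper bound.* Comparison with integrals gives $p_i\le(\alpha+1)/i$, and also
$$\sum_{i\le n}\frac1i\Big(\frac in\Big)^{\rho}\le\frac1\rho+\frac1n\qquad(\rho>0).$$
We use Lemma 4, expand $g$, and note that $1/r\le3/(r+2)$ and $e^\lambda\le L\lambda$. For a constant $C$ depending only on $\alpha$,
$$\log\mathbb E\,e^{\lambda D_n/a_n}\le(\alpha+1)\sum_{r\ge1}\frac{\lambda^r}{(r+1)!}\Big(\frac1{\alpha r}+\frac1n\Big)\le\frac{3\theta e^\lambda}{\lambda^2}+\frac{(\alpha+1)e^\lambda}{n}\le\frac{CL}{\lambda}.$$
Put $x_n=L/\lambda+(C+1)L/\lambda^2$. By Markov's inequality,
$$\mathbb P(D_n>a_nx_n)\le e^{-L-L/\lambda}\le\frac1{n\log^2n},$$
which is summable. The sequence $a_nx_n$ is eventually increasing and tends to infinity. As in Section 4, it follows that almost surely $H_n\le a_n(x_n+1)$ for all large $n$. $\square$
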